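\documentclass{amsart}

\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title[Sign uncertainty for low-degree polynomials by rescaling]{Sign uncertainty for low-degree polynomials\\ by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B10; Secondary 41A05, 52C17}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Cohn, Dong, and Gon\c{c}alves: for polynomials of degree $o(d)$ times a Gaussian on $\R^d$, the optimal radius in both sign uncertainty principles is asymptotic to $\sqrt{d/(2\pi)}$. The lower bound follows from one change of variables and Lagrange interpolation at equally spaced points. No quadrature formula, orthogonal polynomials, or estimates for their roots are needed.
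\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For an integrable function $f$ on $\R^d$, write
\[
\widehat{f}(y) = \int_{\R^d} f(x) e^{-2\pi i \langle x,y \rangle}\, dx.
\]
A nonzero real function with $\widehat{f}(0)=0$ has to be negative somewhere. How small a ball about the origin can contain all the points where this happens? Dilating $f$ shrinks the ball as much as we like, but it spreads out $\widehat{f}$, and so the question becomes interesting once $f$ is tied to its Fourier transform. The sign uncertainty principles of Bourgain, Clozel, and Kahane \cite{BCK10} and of Cohn and Gon\c{c}alves \cite{CG19} come down to the cases $s=1$ and $s=-1$, respectively, of the following problem. The second case is closely connected with linear programming bounds for sphere packing.

\begin{problem} \label{problem:eigenvalue}
Given a dimension $d \ge 1$ and a sign $s = \pm 1$, minimize $\rho \ge 0$ over all nonzero, radial, integrable functions $f \colon \R^d \to \R$ satisfying
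\begin{enumerate}
\item $\widehat{f} = sf$,
\item $f(0)=0$, and
\item $f(x) \ge 0$ for $|x| \ge \rho$.
\end{enumerate}
\end{problem}

For both signs, the minimum is asymptotic to $\sqrt{d}/\pi$ as $d \to \infty$. This was predicted in \cite{ACHLT} and recently proved by OpenAI \cite[Chapter~1, Theorem~1.2]{OpenAI}; see \cite[Section~1]{Xu} for an account of the current state of the problem.

Numerical work usually relies on functions of the form
\begin{equation} \label{eq:form}
f(x) = p(2\pi|x|^2)e^{-\pi|x|^2},
\end{equation}
where $p$ is a real polynomial. Cohn, Dong, and Gon\c{c}alves showed that these functions remain stuck at the larger radius $\sqrt{d/(2\pi)}$ as long as the degree of $p$ is small compared with $d$. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.2]{CDG}}] \label{theorem:intro}
Write $\rho_{d,s,n}$ for the infimum of $\rho$ in Problem~\ref{problem:eigenvalue} over the functions \eqref{eq:form} with $\deg p \le n$. If $s = \pm 1$ and the integers $n(d) \ge 3$ satisfy $n(d)/d \to 0$ as $d \to \infty$, then
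\[
\rho_{d,s,n(d)} \sim \sqrt{\frac{d}{2\pi}}.
\]
\end{theorem}

The content of the theorem is the lower bound. The only earlier proof we know is the one in \cite{CDG}, which has two stages. First, Gauss quadrature bounds the last sign change of $p$ in terms of the smallest root of a Laguerre polynomial. That root must then be estimated while the degree and the parameter both grow, which is done by correcting and applying a theorem that Ismail and Li \cite{IL92} obtained from the theory of chain sequences. The recent results of Ismoilov \cite{Ism} for circles, spheres, and intervals are likewise expressed through roots of orthogonal polynomials.

Our proof needs neither stage. We replace $p(v)$ with $p((1+t)v)$ in \eqref{eq:form} and integrate over the set where the original function is negative. The result is a polynomial in $t$ of degree at most $n$. If $2\pi\rho^2/d$ stays below a constant less than $1$, then a change of variables shows that on a fixed interval this polynomial is exponentially small in $d$, relative to its value at $t=0$. But extrapolating from that interval to $0$ costs only a factor exponential in $n$, and so $n$ cannot be $o(d)$.

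Several ideas here have precedents. The observation that half the $L^1$ mass of $f$ lies in the ball of radius $\rho$ is the starting point of \cite{BCK10}. Weighing the growth of a polynomial against the decay of a weight is the principle behind restricted range inequalities in approximation theory \cite{Lub84,MS87}, and our estimate can be viewed as a rudimentary inequality of that kind. A similar comparison has been used for the binomial distribution in the study of bounded independence \cite{BHLV}.

\section{Proof of Theorem~\ref{theorem:intro}}
\label{sec:proof}

As in \cite{CDG}, the lower bound uses nothing about $\widehat{f}$ except its value at the origin. We will prove it in the following form, which holds for all $d,n \ge 1$.

\begin{theorem} \label{theorem:main}
Let $f$ be given by \eqref{eq:form}, with $p \ne 0$ and $\deg p \le n$. If $\widehat{f}(0) \le 0$ and $f(x) \ge 0$ for $|x| \ge \rho$, then
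\[
2\pi\rho^2 \ge d - 5\sqrt{nd}.
\]
\end{theorem}

The matching upper bound comes from known examples of degrees two and three \cite{BCK10,CG19}, which we rederive for completeness. For Schwartz functions $g$, let $Dg = -\langle x, \nabla g\rangle - (d/2)g$. The Fourier transform of $\langle x, \nabla g\rangle$ is $-\langle y, \nabla\widehat{g}\rangle - d\,\widehat{g}$, and hence $\widehat{Dg} = -D\widehat{g}$. In terms of $v = 2\pi|x|^2$ and $G = e^{-\pi|x|^2}$, the operator $D$ sends $p(v)G$ to $\big((v-d/2)p(v) - 2vp'(v)\big)G$. Since $\widehat{G}=G$, the functions
\begin{align*}
f_{+} &= D^2G - (d/2)^2G = v(v-d-2)\,G \quad\text{and}\\
f_{-} &= Df_{+} = v\big((v-d/2)(v-d-6)+4\big)\,G
\end{align*}
satisfy $\widehat{f_\pm} = \pm f_\pm$. Both vanish at the origin and are nonnegative for $v \ge d+6$.

Every function in Problem~\ref{problem:eigenvalue} has $\widehat{f}(0) = sf(0) = 0$. Thus Theorem~\ref{theorem:main} and these examples give
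\[
d - 5\sqrt{nd} \;\le\; 2\pi\rho_{d,s,n}^2 \;\le\; d+6
\]
for $n \ge 3$ and $s = \pm1$, and dividing by $d$ yields Theorem~\ref{theorem:intro}.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Multiply $f$ by a positive constant so that $\int_{\R^d} |f| = 2$. The set $S = \{x \in \R^d : f(x)<0\}$ lies in the ball $|x| \le \rho$, and $\int_S f \le -1$ because $\int_{\R^d} f \le 0$. Therefore
\[
Q(t) = \int_S p\big(2\pi(1+t)|x|^2\big) e^{-\pi|x|^2}\,dx
\]
is a polynomial of degree at most $n$ with $|Q(0)| \ge 1$. For $t \ge 0$, the integrand equals $e^{\pi t|x|^2} f(\sqrt{1+t}\,x)$, and so
\begin{equation} \label{eq:decay}
|Q(t)| \le e^{\pi t\rho^2} \int_{\R^d} \big|f(\sqrt{1+t}\,x)\big|\,dx = 2e^{\pi t\rho^2}(1+t)^{-d/2}.
\end{equation}

Let $\eps>0$. Lagrange interpolation at the $n+1$ points $j\eps/n$ with $n \le j \le 2n$ gives $Q(0) = \sum_{j=n}^{2n} b_j Q(j\eps/n)$, where
\[
|b_j| = \prod_{\substack{n \le i \le 2n\\ i \ne j}} \frac{i}{|i-j|} = \frac{n}{j}\binom{2n}{n}\binom{n}{j-n} \le 4^n \binom{n}{j-n}.
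\]
Hence $\sum_j |b_j| \le 8^n$, and one of these points $t \in [\eps,2\eps]$ satisfies $8^n|Q(t)| \ge 1$. Combining this with \eqref{eq:decay} and $2 \cdot 8^n \le e^{3n}$, we find that
\[
(1+t)^{d/2} \le e^{3n + \pi t\rho^2}.
\]
Taking logarithms and using $\log(1+t) \ge t - t^2/2$ gives
\[
2\pi\rho^2 \ge d - \frac{td}{2} - \frac{6n}{t} \ge d - \eps d - \frac{6n}{\eps}.
\]
For $\eps = 2\sqrt{n/d}$, the right side is $d - 5\sqrt{nd}$. This proves Theorem~\ref{theorem:main}, and with it Theorem~\ref{theorem:intro}.
\end{proof}

We end with a remark on constants, on which nothing above depends. When $n \to \infty$ and $n=o(d)$, the error term $5\sqrt{nd}$ has the same order as the one that follows from \cite{CDG}, but there the constant is $2+o(1)$. The difference matters when the degree is proportional to $d$, and in that range our interpolation bound is the weaker one. The sharper bound can be recovered by classical means, at the price of bringing back the Laguerre polynomials. Let $a = d/2$ and $k = \lfloor n/2 \rfloor$, let $L_j = L_j^{a-1}$ be the orthogonal polynomials for $I(q) = \int_0^\infty q(u)u^{a-1}e^{-u}\,du$, and let $\lambda$ be the smallest root of $L_{k+1}$. Then the hypotheses of Theorem~\ref{theorem:main} imply
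\begin{equation} \label{eq:sharp}
\pi\rho^2 \ge \lambda \ge \big(\sqrt{a+k}-\sqrt{k}\big)^2.
\end{equation}
The first inequality is \cite[Theorem~2.1]{CDG}, and the second takes the place of \cite{IL92}.

The first follows from an argument going back to Chebyshev (see \cite[Sections~1.21 and~7.72]{Sz75}). Let $\mu$ be the minimum of $I(uB^2)$ over real polynomials $B$ with $\deg B \le k$ and $I(B^2)=1$. For a minimizer, $(u-\mu)B$ is orthogonal to all polynomials of degree at most $k$, so it is a multiple of $L_{k+1}$ and $\mu \ge \lambda$. Since $p(2u) \ge 0$ for $u \ge \pi\rho^2$, factoring $p(2u)$ over $\R$ exhibits it as a sum of terms of the forms $A^2$ and $(u-\pi\rho^2)B^2$, and $\deg B \le k$ because leading coefficients cannot cancel. If $\pi\rho^2 < \lambda$, then $I$ is positive on every nonzero term. That is impossible, because $I(p(2u))$ is a positive multiple of $\widehat{f}(0)$.

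For the second, we imitate the usual proof of Heisenberg's inequality. Take $B$ proportional to $L_{k+1}/(u-\lambda)$ with $I(B^2)=1$, so that $I(uB^2)=\lambda$. Laguerre's equation $(u^ae^{-u}L_j')' = -ju^{a-1}e^{-u}L_j$ gives $I(uL_i'L_j') = jI(L_iL_j)$, and hence $I(u(B')^2) \le k$. Integration by parts and the Cauchy--Schwarz inequality now yield
\[
a - \lambda = -2I(uBB') \le 2\sqrt{k\lambda},
\]
which says that $a+k \le (\sqrt{\lambda}+\sqrt{k})^2$. This proves \eqref{eq:sharp}. For $n = (c+o(1))d$, it gives $\pi\rho^2 \ge \big(c+1/2-\sqrt{c(c+1)}-o(1)\big)d$, which is the bound for linear degree in \cite{CDG}.

\end{document}
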